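\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\eps}{\varepsilon}
\newcommand{\N}{{\mathbb N}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\Cyl}{{\mathcal C}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\tef}{transcendental entire function}
\newcommand{\mconn}{multiply connected}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title{Radial shadowing for entire functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The moduli $a_n=|f^n(z)|$ of an orbit of a {\tef} $f$ satisfy
\[
m(a_n)\le a_{n+1}\le M(a_n),\;\;\text{for } n\ge 0,
\]
where $m$ and $M$ are the minimum and maximum modulus of $f$. We prove that near $\infty$, and to within a factor $1+o(1)$, this is the only restriction for almost every rotation of every {\tef}. More precisely, for all $\lambda$ on the unit circle outside a set of Hausdorff dimension zero, every sequence of large numbers that satisfies these inequalities is shadowed by the moduli of an orbit of $\lambda f$. This determines all the rates of escape of $\lambda f$.

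No rotation is needed if $f$ has no isolated pits, and for arbitrary $f$ it is enough to avoid one short interval at each step. On the other hand, the exceptional set of $\lambda$ can be residual, so the rates of escape of $f$ are not always determined by $|f|$.
\end{abstract}

\maketitle

\section{Introduction}

Let $f$ be a {\tef}, with iterates $f^n$, $n\ge 0$. We write $F(f)$ for the {\it Fatou set}, on which the iterates form a normal family, $J(f)$ for its complement, the {\it Julia set}, and $I(f)$ for the {\it escaping set}, which consists of the points whose iterates tend to $\infty$. General accounts of these sets are given in \cite{wB93} and \cite{BR25}. We also put
\[
M(r)=M(r,f)=\max_{|z|=r}|f(z)|\quad\text{and}\quad m(r)=m(r,f)=\min_{|z|=r}|f(z)|,
\]
and we denote the iterates of these two functions by $M^n$ and $m^n$.

This paper is about the following question: {\it which sequences occur, at least asymptotically, as the moduli $|f^n(z)|$ of an orbit?} We call a positive sequence $(a_n)$ with $a_n\to\infty$ a {\it rate of escape} of $f$ if there is a point $z$ such that $|f^n(z)|/a_n\to 1$ as $n\to\infty$.

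The two extremes are well understood. Eremenko \cite{E} constructed escaping points for every $f$, and these belong to the {\it fast escaping set} $A(f)$ of Bergweiler and Hinkkanen \cite{BH99}. Nicks \cite[Theorem~2]{N16} showed that $(M^n(r))$ is a rate of escape for every large $r$. In the opposite direction, Rippon and Stallard \cite[Theorem~1]{RS11} proved that there are always points which escape more slowly than any given sequence.

Less is known between these extremes. Rempe \cite[Theorem~1.4]{lR06} obtained two-sided estimates for exponential maps. Rippon and Stallard \cite[Theorem~2]{RS11} then proved that, if there are constants $c>0$ and $d>1$ such that
\begin{equation}\label{minmod}
\text{for all large } r \text{ there exists } s\in(r,dr) \text{ with } m(s)\le c,
\end{equation}
then every sequence with $a_n\to\infty$ and $a_{n+1}=O(M(a_n))$ is followed by some orbit to within a constant factor. There are versions of this result for quasiregular maps \cite{N16} and for orbits in certain tracts \cite{W19}; see also \cite[Section~5.4]{BR25}. Condition \eqref{minmod} cannot be omitted, and it fails for many functions, including all those with a {\mconn} Fatou component. For general $f$, Rippon and Stallard \cite{RS15} introduced the {\it annular itinerary} of a point, which records the interval $[M^{k-1}(R),M^k(R))$ that contains each $|f^n(z)|$. They realised large families of such itineraries, subject to at most one forbidden symbol at certain steps.

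Here we work at the much finer scale of a factor $1+o(1)$, and we look for a condition that is both necessary and sufficient. One condition is plainly necessary. We say that a positive sequence $(a_n)$, finite or infinite, is {\it admissible} if
\begin{equation}\label{adm}
m(a_n)\le a_{n+1}\le M(a_n),\;\;\text{for all } n.
\end{equation}
We say that $f$ has the {\it radial shadowing property} if there exist $R>0$ and a positive function $\delta$, with $\delta(r)\to 0$ as $r\to\infty$, such that for every admissible sequence $(a_n)_{n\ge0}$ in $[R,\infty)$ there is a point $z$ with
\begin{equation}\label{shadow}
\left|\log\frac{|f^n(z)|}{a_n}\right|\le\delta(a_n),\;\;\text{for } n\ge 0.
\end{equation}
The sequence $(a_n)$ may be bounded, may oscillate, or may tend to $\infty$. For a function with this property, questions about the sizes of orbits near $\infty$ reduce to questions about the two real functions $m$ and $M$.

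Let $\T$ denote the unit circle. The functions $\lambda f$, $\lambda\in\T$, all have the same admissible sequences. Our main result is that almost all of them realise every one of these sequences.

\begin{theorem}\label{main}
Let $f$ be a {\tef}. There is a set $\Lambda\subset\T$ of Hausdorff dimension zero such that $\lambda f$ has the radial shadowing property for every $\lambda\in\T\setminus\Lambda$.
\end{theorem}

The only obstruction comes from small, solitary neighbourhoods of zeros outside which $|f|$ is large. Borrowing a term of Littlewood and Offord \cite{LO}, we say that $f$ has {\it no isolated pits} if there exists $c>0$ with the following property: for each $\eps>0$ there exists $\sigma>0$ such that, for every zero $z_0$ of $f$ of sufficiently large modulus, some point $z$ satisfies
\begin{equation}\label{nopits}
\bigl|\log|z/z_0|\bigr|\le\eps,\quad |z-z_0|\ge\sigma|z_0|\quad\text{and}\quad |f(z)|\le c.
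\end{equation}

\begin{theorem}\label{no-pits}
Every {\tef} with no isolated pits has the radial shadowing property.
\end{theorem}

{\it Remark}\;\;It is immediate from \eqref{nopits} that $f$ has no isolated pits in each of the following cases:
\begin{itemize}
\item[(a)] $f$ is bounded on a curve that tends to $\infty$, as happens for all functions in the Eremenko--Lyubich class $\mathcal B$ (see \cite{EL92});
\item[(b)] $f$ has finitely many zeros, or the moduli $r_1\le r_2\le\cdots$ of its zeros satisfy $r_{j+1}/r_j\to1$;
\item[(c)] the set of zeros of $f$ is invariant under a non-trivial rotation about $0$; for example, $f$ is even or odd.
\end{itemize}

For an arbitrary {\tef} we have the following result. It is the analogue at our scale of \cite[Theorem~1.2]{RS15}, with the forbidden symbol replaced by one short interval.

\begin{theorem}\label{one-exception}
Let $f$ be a {\tef}. There exist $R>0$, a positive function $\delta$ with $\delta(r)\to0$ as $r\to\infty$, and a number $r^*(a_0,\ldots,a_n)>0$ for each finite admissible sequence in $[R,\infty)$, with the following property. If $(a_n)$ is an admissible sequence in $[R,\infty)$ such that
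\begin{equation}\label{avoid}
\left|\log\frac{a_{n+1}}{r^*(a_0,\ldots,a_n)}\right|\ge\delta(a_{n+1}),\;\;\text{for } n\ge0,
\end{equation}
then there is a point $z$ that satisfies \eqref{shadow}.
\end{theorem}

{\it Remark}\;\;In each of these three theorems, the shadowing point can be chosen so that either it lies in the Julia set or one of its iterates lies in a {\mconn} Fatou component. In the second case it is fast escaping, by \cite[Theorem~2]{RS05}.

It is natural to hope that every {\tef} has the radial shadowing property. Our next result shows that this is false, even for functions of very slow growth, so the exceptions in Theorems~\ref{main} and~\ref{one-exception} cannot be removed.

\begin{theorem}\label{example}
Let $\varphi(r)\to\infty$ as $r\to\infty$. There exist a {\tef} $f$, with $M(r)\le r^{\varphi(r)}$ for large $r$, a non-decreasing admissible sequence $(a_n)$ with $a_n\to\infty$, and a dense $G_\delta$ subset $\Lambda_0$ of $\T$ that contains $1$, with the following property. If $\lambda\in\Lambda_0$, then there are no $z\in\C$ and $C>1$ such that
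\begin{equation}\label{twosided}
a_n/C\le|(\lambda f)^n(z)|\le Ca_n,\;\;\text{for all large } n.
\end{equation}
\end{theorem}

For functions with the radial shadowing property we obtain a complete description of the rates of escape, by a test that involves only consecutive terms.

\begin{corollary}\label{rates}
Let $f$ be a {\tef} with the radial shadowing property. A positive sequence $(a_n)$ with $a_n\to\infty$ is a rate of escape of $f$ if and only if there is a positive sequence $\eps_n\to0$ such that, for all large $n$,
\begin{equation}\label{test}
\min_{|\log(r/a_n)|\le\eps_n}m(r)\le e^{\eps_n}a_{n+1}\quad\text{and}\quad a_{n+1}\le M(e^{\eps_n}a_n).
\end{equation}
\end{corollary}

{\it Remarks}\;\;1.\;The sequence in Theorem~\ref{example} is a rate of escape of $\lambda f$ for almost every $\lambda$, by Theorem~\ref{main} and Corollary~\ref{rates}, but it is not one for $\lambda\in\Lambda_0$. Hence the set $\Lambda$ in Theorem~\ref{main} can be residual. Moreover, no description of the rates of escape in terms of $|f|$ alone can be valid for all {\tef}s.

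2.\;Osborne, Rippon and Stallard \cite{ORS} studied the condition that $m^n(r)\to\infty$ for some $r$. By Corollary~\ref{rates}, every such sequence $(m^n(r))$ is a rate of escape of $\lambda f$, for $\lambda\notin\Lambda$.

Our last result applies to all {\tef}s and is the asymptotic counterpart of \cite[Theorem~2]{RS11}.

\begin{corollary}\label{all-rates}
For a {\tef} $f$, the following are equivalent:
\begin{itemize}
\item[(a)] every positive sequence with $a_n\to\infty$ and $a_{n+1}\le M(a_n)$ is a rate of escape of $f$;
\item[(b)] there exists $c>0$ such that \eqref{minmod} holds for every $d>1$.
\end{itemize}
\end{corollary}

As in \cite{RS11} and \cite{RS15}, we find orbits by constructing compact sets each of which is mapped over the next, and the covering comes from a result of Bohr type. Our sets are thin annuli, each with one tiny hole. The hole does harm only if it swallows a pit through which the orbit has to pass. Rotating $f$ moves the hole but not the pit, and this leads to Theorem~\ref{main}. The main difficulty is that a hole may be carried through arbitrarily many pits, growing each time, before it swallows one. We deal with this by a parameter exclusion argument of Borel--Cantelli type.

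The covering theorem is proved in Section~\ref{covering}. In Section~\ref{holes} we describe the construction and prove Theorems~\ref{no-pits} and~\ref{one-exception}. Section~\ref{rotations} contains the proof of Theorem~\ref{main}, Section~\ref{example-proof} that of Theorem~\ref{example}, and Section~\ref{cor-proofs} those of the corollaries.

\section{A covering theorem for thin annuli}\label{covering}

We work in the cylinder $\Cyl=\C/2\pi i\Z$, with its flat metric, which we denote by $\dist$. For $c\in\Cyl$, $t\in\R$ and $\rho,\eps>0$, we put
\[
D(c,\rho)=\{\zeta\in\Cyl:\dist(\zeta,c)<\rho\},\quad S(t,\eps)=\{\zeta\in\Cyl:|\re\zeta-t|\le\eps\}.
\]
Discs of radius less than $\pi$ are identified with Euclidean discs. For a {\tef} $f$, we write
\[
\Phi(\zeta)=f(e^\zeta)\quad\text{and}\quad h(t)=\log M(e^t).
\]
The function $h$ is strictly increasing and, by Hadamard's three circles theorem, convex. Its right derivative $\nu(t)$ is positive and non-decreasing, and $\nu(t)\to\infty$ as $t\to\infty$ because $f$ is transcendental. We also put
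\begin{equation}\label{eta}
\eta(t)=\exp\bigl(-\sqrt{\nu(t)}\,\bigr).
\end{equation}

We use Schottky's theorem in the form given by Ahlfors \cite{A38}.

\begin{lemma}\label{Schottky}
If $G$ is analytic in the unit disc and omits the values $0$ and $1$, then
\[
\log|G(z)|\le\frac{1+|z|}{1-|z|}\,\bigl(7+\log^+|G(0)|\bigr),\;\;\text{for }|z|<1.
\]
\end{lemma}

Part~(a) of the next result is a relative of \cite[Theorem~2.2]{RS15}. The new features are that the annulus is thin, that a disc is removed from it, and that the covering starts at the level of the minimum modulus, however large this is. Part~(b) will allow us to count the annuli in which values are omitted.

\begin{theorem}\label{cover}
Let $f$ be a {\tef}, and suppose that $0<\eps\le1/100$ and $0<\kappa\le\eps/10$. There exists $T=T(f,\eps,\kappa)$ such that the following holds for all $\tau\ge T$ and $c\in\Cyl$. Put
\[
\Omega=S(\tau,10\eps)\setminus D(c,\kappa),\quad \Omega_0=S(\tau,9\eps)\setminus D(c,2\kappa),\quad \mu=\min_{\Omega_0}|\Phi|,
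\]
and
\[
O=\{\xi\in\Cyl: e^{-5}\mu\le|e^\xi|\le e^{h(\tau+\eps)+1},\;\; e^\xi\notin\Phi(\Omega)\}.
\]
Then
\begin{itemize}
\item[(a)] $\diam O\le\eta(\tau)$;
\item[(b)] $O=\emptyset$ if $\nu(\tau+21)-\nu(\tau-21)\le1/10$.
\end{itemize}
\end{theorem}

\begin{proof}
We write $\nu=\nu(\tau)$, which can be assumed to be as large as we wish in terms of $\eps$ and $\kappa$.

Any two points $\zeta_0,\zeta_1\in\Omega_0$ can be joined by a path of length at most $5$ whose open $\kappa$-neighbourhood lies in $\Omega$. To obtain such a path, take a shortest segment and replace the part in $D(c,2\kappa)$ by an arc of $\partial D(c,2\kappa)$. We apply Lemma~\ref{Schottky} along the path, in steps of length at most $\kappa/2$. This shows that any analytic function $G$ which omits $0$ and $1$ in $\Omega$ satisfies
\begin{equation}\label{chain}
7+\log^+|G(\zeta_1)|\le C\bigl(7+\log^+|G(\zeta_0)|\bigr),\;\;\text{where } C=4^{1+10/\kappa}.
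\end{equation}

To prove part~(a), let $w_1=e^{\xi_1}$ and $w_2=e^{\xi_2}$, where $\xi_1,\xi_2\in O$ are distinct and $|w_1|\le|w_2|$. Put
\[
G=\frac{\Phi-w_1}{w_2-w_1}\quad\text{and}\quad\chi=\frac{|w_2-w_1|}{|w_2|}\in(0,2].
\]
Choose $\zeta_0\in\Omega_0$ with $|\Phi(\zeta_0)|=\mu\le e^5|w_2|$. Then $|G(\zeta_0)|\le e^6/\chi$. Next, take a point where $|\Phi|$ is greatest on each of the circles $\re\zeta=\tau+6\eps$ and $\re\zeta=\tau+8\eps$. At least one of these two points, $\zeta_1$ say, lies in $\Omega_0$. By convexity,
\[
\log|\Phi(\zeta_1)|\ge h(\tau+\eps)+5\eps\nu\ge\log|w_2|-1+5\eps\nu,
\]
so $|G(\zeta_1)|\ge\tfrac12(e^{5\eps\nu-1}-1)\ge e^{4\eps\nu}$. Thus \eqref{chain} gives
\[
4\eps\nu\le C\bigl(13+\log(1/\chi)\bigr).
\]
For large $\nu$ we deduce that
\[
\dist(\xi_1,\xi_2)\le2\chi\le2\exp(13-4\eps\nu/C)\le\eta(\tau).
\]

To prove part~(b), we first show that one term of the series $f(z)=\sum\alpha_jz^j$ is dominant. Let $d$ be an integer nearest to $\nu$, and let $|t-\tau|\le1$. By hypothesis, $h(t\pm20)\le h(t)\pm20\nu+2$. Cauchy's inequalities on the circles of radii $e^{t\pm20}$ therefore give
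\[
|\alpha_j|e^{jt}\le e^{h(t)+2-20|j-\nu|},\;\;\text{for } j\ge0,
\]
so $\sum_{j\ne d}|\alpha_j|e^{jt}\le e^{h(t)}/100$. It follows that $|\alpha_d|e^{dt}\ge\frac{99}{100}e^{h(t)}$ and
\begin{equation}\label{monomial}
\Phi(\zeta)=\alpha_de^{d\zeta}(1+E(\zeta)),\;\;\text{where }|E(\zeta)|\le1/99,\;\;\text{for }\zeta\in S(\tau,1).
\end{equation}

Suppose that $\xi\in O$. The equation $\alpha_de^{d\zeta}=e^\xi$ has $d$ solutions $\zeta^*$, equally spaced around $\Cyl$. By \eqref{monomial} and the bounds on $|e^\xi|$ in the definition of $O$, they satisfy
\[
\tau-9\eps-6/d\le\re\zeta^*\le\tau+\eps+2/d.
\]
Since $d$ is large, we can choose $\zeta^*$ so that $\overline{D(\zeta^*,1/d)}\subset\Omega$. With $u=d(\zeta-\zeta^*)$, we have
\[
e^{-\xi}\Phi(\zeta)-1=(e^u-1)+e^uE(\zeta),
\]
and $|e^u-1|\ge3-e>e/99\ge|e^uE(\zeta)|$ for $|u|=1$. By Rouch\'e's theorem, $\Phi$ takes the value $e^\xi$ in $D(\zeta^*,1/d)$, which is a contradiction.
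\end{proof}

\section{Proofs of Theorems~\ref{no-pits} and~\ref{one-exception}: annuli with holes}\label{holes}

All our orbits are obtained from the following lemma; see \cite[Lemma~1]{RS11}.

\begin{lemma}\label{top}
Let $g$ be a {\tef} and let $X_n$, $n\ge0$, be non-empty compact sets with $g(X_n)\supset X_{n+1}$. Then some point $z$ satisfies $g^n(z)\in X_n$ for all $n\ge0$. If every $X_n$ meets $J(g)$, then we can take $z\in J(g)$.
\end{lemma}

We begin by fixing a discrete family of thin annuli. Let $(\sigma_k)_{k\ge100}$ be a decreasing sequence with $0<\sigma_k\le e^{-k}$. Except in the proof of Theorem~\ref{no-pits}, we take $\sigma_k=e^{-k}$. Choose numbers $T_k$, $k\ge100$, such that
\begin{equation}\label{Tk}
T_k-1\ge T(f,1/k,\sigma_k/10),\quad\nu(T_k-1)\ge1/\sigma_{k+1},
\end{equation}
and $T_{k+1}\ge\max\{h(T_k),T_k+1\}$. For $t\ge T_{100}$, let $k(t)$ be the integer $k$ such that $T_k\le t<T_{k+1}$. Then $k(t)\to\infty$ as $t\to\infty$, and
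\begin{equation}\label{k-slow}
k(t')\le k(t)+1,\;\;\text{for } T_{100}\le t'\le h(t).
\end{equation}
We put $\delta(r)=11/k(\log r)$.

A {\it cell} is a pair $Q=(k,\tau)$, where $k\ge100$, $k\tau\in\Z$ and $\tau\ge T_k-1$. When a cell is given, we write
\[
\eps=1/k,\quad\sigma=\sigma_k\quad\text{and}\quad A(Q)=S(\tau,10\eps).
\]
By \eqref{eta} and \eqref{Tk},
\begin{equation}\label{eta-small}
\nu(\tau)\ge e^k\quad\text{and}\quad 2\eta(\tau)\le\sigma_{k+1}/100.
\end{equation}
For each $t\ge T_{100}$ we fix a cell $Q(t)=(k(t),\tau)$ with $|t-\tau|\le\eps/2$. Then
\begin{equation}\label{cell-in}
A(Q(t))\subset S(t,\delta(e^t))\subset S(t,1).
\end{equation}

For each cell $Q$, we also fix a set $\mathcal N(Q)\subset\Cyl$ with $O(\sigma^{-2})$ elements, the implied constant being absolute, such that every point of $S(\tau,1)$ lies within $\sigma/100$ of $\mathcal N(Q)$. For $c'\in\mathcal N(Q)$, let $O(Q,c')$ be the set $O$ in Theorem~\ref{cover}, with $c=c'$ and $\kappa=\sigma/10$. We call the pair $b=(Q,c')$ a {\it source} if $O(Q,c')\ne\emptyset$. For each source we fix a point $\xi_b\in O(Q,c')$ and put $\eta_b=\eta(\tau)$. None of these choices depends on the rotation or on the sequence to be shadowed.

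Now let $g=e^{i\theta}f$, where $\theta\in\R/2\pi\Z$, and let $(a_n)$ be an admissible sequence with $t_n=\log a_n\ge T_{100}$. Put $A_n=A(Q(t_n))$. A {\it hole at time $n$} is either the empty set or a disc $D(c,\rho)$ with $\rho\le\sigma_{k(t_n)}/100$. Starting with $H_0=\emptyset$, we try to choose holes $H_n$ such that
\begin{equation}\label{step}
e^{i\theta}\Phi(A_n\setminus H_n)\supset\exp(A_{n+1}\setminus H_{n+1}),\;\;\text{for } n\ge0.
\end{equation}
If we succeed, then Lemma~\ref{top} applies to $X_n=\exp(A_n\setminus H_n)$. By \eqref{cell-in}, it gives a point $z$ such that \eqref{shadow} holds for $g$.

This also justifies the remark after Theorem~\ref{one-exception}. If infinitely many $X_n$ meet $J(g)$, then they all do, by \eqref{step}, and we can take $z\in J(g)$. Otherwise $X_n\subset F(g)$ for large $n$. Each $X_n$ is connected and contains a circle centred at $0$, which surrounds a point of $J(g)$ if $R$ is large. So $g^n(z)$ then lies in a {\mconn} Fatou component.

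Suppose that $H_n$ has been chosen, and write $Q=Q(t_n)=(k,\tau)$ and $\beta=t_{n+1}$. By \eqref{adm}, there is a point $\zeta_n$ with $\re\zeta_n=t_n$ and $|\Phi(\zeta_n)|=e^\beta$. This point belongs to
\[
L_n=\{\zeta\in S(\tau,4\eps):|\Phi(\zeta)|\le e^{\beta+4}\}.
\]
We say that step $n$ is {\it blocked} if $H_n=D(c,\rho)$ and $L_n\subset D(c,\sigma/2)$.

\begin{lemma}\label{free}
There is a point $c'\in\mathcal N(Q)$, depending only on $Q$ and $H_n$, with the following property. If step $n$ is not blocked, then
\[
H_{n+1}=
\begin{cases}
D(\xi_b+i\theta,2\eta_b),&\text{if } b=(Q,c')\text{ is a source},\\
\emptyset,&\text{otherwise},
\end{cases}
\]
is a hole at time $n+1$ for which \eqref{step} holds.
\end{lemma}

\begin{proof}
If $H_n$ does not meet $A_n$, take $c'\in\mathcal N(Q)$ with $\re c'\ge\tau+1/2$. If $H_n=D(c,\rho)$ meets $A_n$, take $c'\in\mathcal N(Q)$ within $\sigma/100$ of $c$. In either case
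\[
\Omega=A_n\setminus D(c',\sigma/10)\subset A_n\setminus H_n.
\]
Since the step is not blocked, some point of $L_n$ lies outside $D(c',\sigma/5)$. Hence $\mu\le e^{\beta+4}$, in the notation of Theorem~\ref{cover}. Also $\beta\le h(t_n)\le h(\tau+\eps)$.

Let $\xi\in A_{n+1}$, so that $|\re\xi-\beta|\le1$. If $e^\xi\notin e^{i\theta}\Phi(\Omega)$, then $\xi-i\theta\in O(Q,c')$, and so $\xi\in H_{n+1}$ by Theorem~\ref{cover} part~(a). This proves \eqref{step}. Finally, $H_{n+1}$ is a hole at time $n+1$, by \eqref{k-slow} and \eqref{eta-small}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{one-exception}]
Take $\theta=0$ and $R=\exp T_{100}$. Provided that no step up to step $n$ is blocked, Lemma~\ref{free} defines $H_{n+1}$ in terms of $a_0,\ldots,a_n$ only. If $H_{n+1}=D(c,\rho)$, we put $r^*(a_0,\ldots,a_n)=e^{\re c}$. In all other cases we put $r^*(a_0,\ldots,a_n)=1$.

Step $0$ is not blocked, since $H_0=\emptyset$. If $H_{n+1}=D(c,\rho)$ and \eqref{avoid} holds, then
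\[
\dist(\zeta_{n+1},c)\ge|t_{n+1}-\re c|\ge\delta(a_{n+1})>\sigma_{k(t_{n+1})},
\]
so step $n+1$ is not blocked. By induction, \eqref{step} holds for all $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{no-pits}]
Let $c_0$ be the constant $c$ in \eqref{nopits}. We can choose $\sigma_k$ so small, and then $T_k$ so large, that for each zero $x$ of $\Phi$ with $\re x\ge T_k-1$ there is a point $\zeta$ with
\begin{equation}\label{other}
|\re\zeta-\re x|\le1/k,\quad\dist(\zeta,x)\ge\sigma_k\quad\text{and}\quad|\Phi(\zeta)|\le c_0.
\end{equation}
Take $\theta=0$ and $R=\max\{c_0,\exp T_{100}\}$.

Suppose that step $n$ is blocked. Then $\zeta_n\in D(c,\sigma/2)$, and on the boundary of this disc we have $|\Phi|>e^{\beta+4}>|\Phi(\zeta_n)|$. So $\Phi$ has a zero $x$ in $D(c,\sigma/2)$. The point $\zeta$ given by \eqref{other} lies in $L_n$, since $c_0\le e^\beta$, but it does not lie in $D(c,\sigma/2)$. This is a contradiction. Thus no step is blocked, and Lemma~\ref{free} gives \eqref{step} for all $n$.
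\end{proof}

{\it Remark}\;\;If $a_{n+1}=M(a_n)$, then $L_n$ contains the whole circle $\re\zeta=t_n$, so step $n$ is not blocked, whatever $f$ may be. This recovers the fact, due to Nicks, that $(M^n(r))$ is a rate of escape for all large $r$.

\section{Proof of Theorem~\ref{main}: isolated pits}\label{rotations}

In this section $\sigma_k=e^{-k}$. We first show that the sources give rise to very small holes in total.

\begin{lemma}\label{sum}
For each $\alpha>0$ we have $\sum_b\eta_b^\alpha<\infty$, where the sum is over all sources.
\end{lemma}

\begin{proof}
We count the sources $((k,\tau),c')$ with $\nu(\tau)\le N$. For these, $k\le\log N$ by \eqref{eta-small}, and $\nu(\tau+21)-\nu(\tau-21)>1/10$ by Theorem~\ref{cover} part~(b). If $j$ such values of $\tau$ are at mutual distances at least $42$, then $(j-1)/10\le N$, since $\nu$ is positive and non-decreasing. Hence all these values lie in at most $10N+1$ intervals of length $84$. Each cell contributes $O(e^{2k})=O(N^2)$ sources, so the total number is $O(N^4)$. The result now follows from \eqref{eta}.
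\end{proof}

Next we examine blocked steps. A {\it pit} is a triple $(Q,c,\beta)$, where $Q=(k,\tau)$ is a cell, such that the set
\[
\{\zeta\in S(\tau,4\eps):|\Phi(\zeta)|\le e^{\beta+4}\}
\]
is contained in $D(c,\sigma/2)$ and includes a point $\zeta_0$ with $|\re\zeta_0-\tau|\le\eps/2$ and $|\Phi(\zeta_0)|\le e^\beta$. If step $n$ is blocked, then $(Q(t_n),c,t_{n+1})$ is a pit.

For any pit we have $D(c,3\eps)\subset S(\tau,4\eps)$, and $|\Phi|>e^{\beta+4}$ on $\partial D(c,\sigma/2)$. Therefore the set
\[
U=\{\zeta\in D(c,\sigma/2):|\Phi(\zeta)|<e^{\beta+4}\}
\]
is a non-empty finite union of simply connected domains, each mapped properly onto $\{w:|w|<e^{\beta+4}\}$. The total degree is the number $p=p(Q)\ge1$ of zeros of $\Phi$ in $S(\tau,4\eps)$, which depends only on $Q$. Here and below, zeros and critical points are counted with multiplicity. By the Riemann--Hurwitz formula, $\Phi$ has at most $p-1$ critical points in $U$.

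By the {\it fibre} of $w$ we mean the set of solutions of $\Phi(\zeta)=w$ in $S(\tau,4\eps)$. If $|w|<e^{\beta+4}$, then this is a non-empty subset of $U$.

We treat the cases $p=1$ and $p\ge2$ separately. If $p(Q)=1$, we denote by $x(Q)$ the zero of $\Phi$ in $S(\tau,4\eps)$. In this case we say that $Q$ {\it leads to} the cell $Q'=(k',\tau')$ if there is a pit $(Q,c,\beta)$ with $A(Q')\subset S(\beta,1)$. For $\xi\in A(Q')$ we then let $\Psi_Q(\xi)$ be the only point in the fibre of $e^\xi$, and we put
\[
s(Q,Q')=e^{\tau'}/|\Phi'(x(Q))|.
\]

\begin{lemma}\label{simple}
Suppose that $Q$ leads to $Q'$, and let $s=s(Q,Q')$. Then $s\le e^{-k}$ and, for $\xi,\xi'\in A(Q')$,
\begin{equation}\label{bilip}
\tfrac13s\dist(\xi,\xi')\le\dist(\Psi_Q(\xi),\Psi_Q(\xi'))\le2s\dist(\xi,\xi')
\end{equation}
and
\begin{equation}\label{near-zero}
\dist(\Psi_Q(\xi),x(Q))\le2s.
\end{equation}
\end{lemma}

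\begin{proof}
Let $\psi:\{w:|w|<e^{\beta+4}\}\to U$ be the inverse of $\Phi|_U$. Then $\Psi_Q(\xi)=\psi(e^\xi)$ and $s=e^{\tau'}|\psi'(0)|$. Since $U\subset D(c,\sigma/2)$ and $\tau'\le\beta+1$, Cauchy's inequality gives $s\le\sigma=e^{-k}$.

A function $\psi_0$ that is univalent in the unit disc satisfies
\[
|\psi_0''(w)/\psi_0'(w)|\le(4+2|w|)/(1-|w|^2);
\]
see \cite[Proposition~1.2]{P92}. After rescaling and integrating, we find that $|\psi'(w)/\psi'(0)-1|\le1/4$ for $|w|\le e^{\beta+1}$. Hence
\[
\tfrac34|\psi'(0)|\,|w-w'|\le|\psi(w)-\psi(w')|\le\tfrac54|\psi'(0)|\,|w-w'|,\;\;\text{for }|w|,|w'|\le e^{\beta+1}.
\]
Since $A(Q')\subset S(\tau',1/10)$, we also have $|e^\xi|\le\frac65e^{\tau'}$ and
\[
\tfrac12e^{\tau'}\dist(\xi,\xi')\le|e^\xi-e^{\xi'}|\le\tfrac65e^{\tau'}\dist(\xi,\xi').
\]
Together these estimates give \eqref{bilip} and \eqref{near-zero}.
\end{proof}

When $p\ge2$, we show that there is essentially only one place where a whole fibre can fit into a small disc. This depends on a simple normal families argument.

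\begin{lemma}\label{normal}
There is an absolute constant $\kappa_0\in(0,1)$ with the following property. Let $G$ be analytic in the unit disc and omit the value $1$. If $G(0)=0$ and all the zeros of $G$ lie in $\{z:|z|\le\kappa_0\}$, then $|G(z)|<1/2$ for $|z|\le\kappa_0$.
\end{lemma}

\begin{proof}
Otherwise there are counterexamples $G_j$ that correspond to numbers $\kappa_j\to0$. By Montel's theorem we can assume that, on $\{z:|z|=1/2\}$, either $G_j\to\infty$ uniformly or $(G_j)$ is uniformly bounded. The first case is impossible by the maximum principle, because $1/(G_j-1)$ is analytic in the unit disc and takes the value $-1$ at $0$. In the second case Schwarz's lemma gives $G_j(z)=O(\kappa_j)$ for $|z|\le\kappa_j$, which is also a contradiction.
\end{proof}

We say that a value $w$ is {\it low} for the cell $Q$ if there is a pit $(Q,c,\beta)$ with $|w|\le e^{\beta+1}$.

\begin{lemma}\label{multiple}
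Suppose that $p(Q)\ge2$, and that $w$ and $w'$ are low values whose fibres have diameter at most $2\rho$. If $\zeta$ and $\zeta'$ lie in the fibres of $w$ and $w'$, respectively, then $\dist(\zeta,\zeta')\le4\rho/\kappa_0$.
\end{lemma}

\begin{proof}
Take a pit $(Q,c,\beta)$ with $|w|,|w'|\le e^{\beta+1}$, and suppose that $d=\dist(\zeta,\zeta')>4\rho/\kappa_0$. Then $w\ne w'$. Also $d<\sigma$, so $D(\zeta,d/2)\subset S(\tau,4\eps)$. In $D(\zeta,d/2)$ the function $G=(\Phi-w)/(w'-w)$ omits the value $1$, and its zeros lie in $\overline{D(\zeta,2\rho)}$. By Lemma~\ref{normal}, this closed disc lies in a component $V$ of
\[
\{u\in\Cyl:|\Phi(u)-w|<\tfrac12|w-w'|\}.
\]
We have $|\Phi|<2e^{\beta+1}$ in $V$, so $V$ does not meet $\partial D(c,\sigma/2)$ and hence $V\subset U$. Now $V$ is simply connected and contains the whole fibre of $w$. So $\Phi$ maps $V$ properly onto a disc with degree $p$, and has $p-1$ critical points in $V$.

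Exchanging $w$ and $w'$, we obtain a second such domain $V'\subset U$. It is disjoint from $V$, since the image discs are disjoint. Thus $\Phi$ has at least $2p-2>p-1$ critical points in $U$, which is impossible.
\end{proof}

For each cell $Q$ and each $\rho>0$, we now fix a point $x(Q,\rho)\in\Cyl$. If $p(Q)=1$, we put $x(Q,\rho)=x(Q)$. If $p(Q)\ge2$ and some low value has a fibre of diameter at most $2\rho$, we take a point of one such fibre. In all other cases the choice is arbitrary. We also put $K=4000+4/\kappa_0$.

\begin{lemma}\label{blocked}
Suppose that step $n$ is blocked. Let $H_n=D(c,\rho)$, $Q=Q(t_n)=(k,\tau)$ and $Q'=Q(t_{n+1})$. Then at least one of the following holds:
\begin{itemize}
\item[(a)] \eqref{step} holds with $H_{n+1}=\emptyset$;
\item[(b)] $Q$ leads to $Q'$, and there is a point $c^+\in A(Q')$ with
\[
\dist(\Psi_Q(c^+-i\theta),c)<\rho
\]
such that $H_{n+1}=D(c^+,6\rho/s(Q,Q'))$ is a hole at time $n+1$ for which \eqref{step} holds;
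\item[(c)] $\dist(c,x(Q,\rho))\le Ke^k\rho$.
\end{itemize}
\end{lemma}

\begin{proof}
For every $\xi\in A_{n+1}$, the value $e^{\xi-i\theta}$ is low for $Q$, and its fibre is a non-empty subset of $A_n$. So, if (a) fails, there exists $c^+\in A_{n+1}$ such that the fibre of $e^{c^+-i\theta}$ is contained in $H_n$. If $p(Q)\ge2$, then Lemma~\ref{multiple} gives $\dist(c,x(Q,\rho))\le\rho+4\rho/\kappa_0$, so (c) holds.

Suppose that $p(Q)=1$. Then $Q$ leads to $Q'$, and $\Psi_Q(c^+-i\theta)\in H_n$. Let $s=s(Q,Q')$. By \eqref{bilip}, every $\xi\in A_{n+1}$ with $\Psi_Q(\xi-i\theta)\in H_n$ lies in $D(c^+,6\rho/s)$. Hence, by \eqref{k-slow}, (b) holds if $6\rho/s\le e^{-k-1}/100$. Otherwise $s<600e^{k+1}\rho$, and \eqref{near-zero} gives
\[
\dist(c,x(Q))\le\rho+2s\le4000e^k\rho,
\]
so (c) holds.
\end{proof}

It remains to show that case~(c) can be avoided for most $\theta$. Fix $\gamma\in(0,1)$ and take $k_*=k_*(\gamma)\ge100$ so large that, for all $k\ge k_*$,
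\begin{equation}\label{kstar1}
2(k+1)^2e^{-\gamma k}/\gamma\le1/2,
\end{equation}
and
\begin{equation}\label{kstar2}
(k+1)(2k+3)\le\exp(\gamma e^{k/2}),\quad10Ke^{k+1}\le\exp(\tfrac14e^{k/2}).
\end{equation}

Let $b=(Q_0,c')$ be a source, where $Q_0=(k_0,\tau_0)$ and $k_0\ge k_*$. A {\it chain from $b$} is a sequence of cells $Q_l=(k_l,\tau_l)$, $l=1,\ldots,j$, where $j\ge1$, such that
\begin{itemize}
\item[(i)] $|\tau_1-\re\xi_b|\le1$, and $k_*\le k_l\le k_{l-1}+1$ for $1\le l\le j$;
\item[(ii)] $Q_l$ leads to $Q_{l+1}$, for $1\le l<j$;
\item[(iii)] $\rho_j\le1$, where
\[
s_l=s(Q_l,Q_{l+1}),\quad\rho_1=2\eta_b\quad\text{and}\quad\rho_{l+1}=6\rho_l/s_l,\;\;\text{for }1\le l<j.
\]
\end{itemize}
We say that $\theta$ is {\it resonant} for this chain if there are points $c_1=\xi_b+i\theta$ and $c_l\in A(Q_l)$, $2\le l\le j$, such that
\begin{equation}\label{res1}
\dist(\Psi_{Q_l}(c_{l+1}-i\theta),c_l)<\rho_l,\;\;\text{for }1\le l<j,
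\end{equation}
and
\begin{equation}\label{res2}
\dist(c_j,x(Q_j,\rho_j))\le Ke^{k_j}\rho_j.
\end{equation}
Let $\Theta_\gamma(b)$ be the set of those $\theta$ that are resonant for some chain from $b$.

\begin{lemma}\label{exclude}
The set $\Theta_\gamma(b)$ can be covered by at most $2\eta_b^{-2\gamma}$ sets of diameter at most $\eta_b^{1/2}$.
\end{lemma}

\begin{proof}
Write $\eta=\eta_b$. By \eqref{eta-small}, we have $1/\eta\ge\exp(e^{k_0/2})$. Since $s_l\le e^{-100}$, condition~(iii) implies that
\begin{equation}\label{length}
s_1\cdots s_{j-1}\ge\eta\quad\text{and}\quad(12e)^{j-1}\le(6e^{100})^{(j-1)/4}\le\eta^{-1/4}.
\end{equation}

First we count the chains. Let $Q=(k,\tau)$ be a cell with $k\ge k_*$, and consider the cells $Q'=(k',\tau')$, with $k'\le k+1$, to which $Q$ leads. For fixed $k'$, the numbers $s(Q,Q')$ are distinct terms of a geometric progression with ratio $e^{1/k'}$, and they are at most $e^{-k}$. So, by \eqref{kstar1},
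\[
\sum_{Q'}s(Q,Q')^\gamma\le\sum_{k'\le k+1}\frac{e^{-\gamma k}}{1-e^{-\gamma/k'}}\le\frac{2(k+1)^2e^{-\gamma k}}{\gamma}\le\frac12.
\]
Therefore the sum of $(s_1\cdots s_{j-1})^\gamma$, over the chains of all lengths with a given first cell, is at most $1+\frac12+\frac14+\cdots=2$. By \eqref{length}, there are at most $2\eta^{-\gamma}$ such chains. By (i) and \eqref{kstar2}, there are at most $(k_0+1)(2k_0+3)\le\eta^{-\gamma}$ possible first cells. Hence there are at most $2\eta^{-2\gamma}$ chains from $b$.

Now let $\theta$ and $\tilde\theta$ be resonant for the same chain, with corresponding points $c_l$ and $\tilde c_l$. Put $\Delta=\dist(i\theta,i\tilde\theta)$ and $d_l=\dist(c_l,\tilde c_l)$. Then $d_1=\Delta$ and, by \eqref{res2}, $d_j\le2Ke^{k_j}\rho_j$. By \eqref{res1} and \eqref{bilip},
\[
d_l\le2\rho_l+2s_l(d_{l+1}+\Delta),\;\;\text{for }1\le l<j.
\]
Let $\pi_1=1$ and $\pi_{l+1}=2s_l\pi_l$, so that $\pi_l\rho_l=2\cdot12^{l-1}\eta$ and $\pi_2+\cdots+\pi_j\le1/2$. Multiplying the last inequality by $\pi_l$ and summing, we obtain
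\[
\Delta\le2\sum_{l<j}\pi_l\rho_l+\pi_jd_j+\tfrac12\Delta\le5Ke^{k_j}12^{j-1}\eta+\tfrac12\Delta.
\]
Since $k_j\le k_0+j$, it follows from \eqref{kstar2} and \eqref{length} that
\[
\Delta\le10Ke^{k_0+1}(12e)^{j-1}\eta\le\eta^{1/2}.
\]
So the resonant values for each chain form a set of diameter at most $\eta^{1/2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\Theta_\gamma$ be the set of those $\theta$ that belong to $\Theta_\gamma(b)$ for infinitely many sources $b$. If $\alpha>4\gamma$, then $\sum_b\eta_b^{-2\gamma}\eta_b^{\alpha/2}<\infty$, by Lemma~\ref{sum}. So $\Theta_\gamma$ has Hausdorff dimension at most $4\gamma$, by Lemma~\ref{exclude}. Hence
\[
\Lambda=\{e^{i\theta}:\theta\in\Theta_\gamma\text{ for all }\gamma\in(0,1)\}
\]
has Hausdorff dimension zero.

Suppose that $e^{i\theta}\notin\Lambda$, and choose $\gamma$ such that $\theta\notin\Theta_\gamma$. Take $R$ so large that $\log R\ge T_{k_*}$, and that $\log R>\tau_0+1$ for each of the finitely many sources $b=((k_0,\tau_0),c')$ with $\theta\in\Theta_\gamma(b)$.

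Let $(a_n)$ be an admissible sequence in $[R,\infty)$. Starting with $H_0=\emptyset$, we define $H_{n+1}$ by Lemma~\ref{free} if step $n$ is not blocked, and by Lemma~\ref{blocked} part~(a) or part~(b) if it is blocked. This process can stop only at a blocked step, step $N$ say, for which part~(c) of Lemma~\ref{blocked} holds.

Suppose that this happens. Then $H_N\ne\emptyset$. Let $n<N$ be the last step before $N$ that was not blocked; there is one, since step $0$ is not blocked. The steps $n+1,\ldots,N$ are all blocked, so $H_{n+1},\ldots,H_N$ are all non-empty. Hence $H_{n+1}=D(\xi_b+i\theta,2\eta_b)$ for a source $b=(Q(t_n),c')$, and $H_{n+2},\ldots,H_N$ were obtained from Lemma~\ref{blocked} part~(b). The centre of $H_{n+1}$ lies in $A_{n+1}$, because step $n+1$ is blocked. Together with \eqref{k-slow}, these facts show that
\[
Q_l=Q(t_{n+l}),\;\;1\le l\le j=N-n,
\]
is a chain from $b$, that $H_{n+l}$ has radius $\rho_l$, and that the centres $c_l$ of the holes $H_{n+l}$ satisfy \eqref{res1} and \eqref{res2}. Thus $\theta\in\Theta_\gamma(b)$. Since $t_n\ge\log R$, this contradicts the choice of $R$.

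Therefore \eqref{step} holds for all $n$, and $e^{i\theta}f$ has the radial shadowing property.
\end{proof}

\section{Proof of Theorem~\ref{example}}\label{example-proof}

The function $f$ is a limit of polynomials. At each stage we create a disc of values that are omitted near one circle, and we place an isolated pit so that a chosen rotation carries the disc over it.

\begin{lemma}\label{poly}
Let $p$ be a polynomial of degree $d\ge2$ with leading coefficient $\alpha$, let $\lambda\in\T$ and let $j\ge2$ be an integer. Put $N=2(2j)^d$ and, for $W>0$,
\[
q_W(z)=W-W\left(1-\frac{p(z)-z/\lambda}{NW}\right)^N\left(1-\frac{z}{\lambda W}\right),\quad Y=2(W/|\alpha|)^{1/d}.
\]
Then $q_W$ has degree $Nd+1$, and its coefficients tend to those of $p$ as $W\to\infty$. For all large $W$, we have $Y<W$ and the function $q=q_W$ satisfies
\begin{itemize}
\item[(a)] $M(Y,q)>2W$;
\item[(b)] $|q(z)-W|>2^{-N-1}W$, for $|z|\le jY$;
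\item[(c)] $|q(z)|>jW$, whenever $W/j\le|z|\le jW$ and $|z-\lambda W|\ge2^{-N-2}W$;
\item[(d)] $|q(\lambda W)|<2W$.
\end{itemize}
\end{lemma}

\begin{proof}
Expanding in powers of $1/W$, we find that the coefficients of $q_W-p$ are $O(1/W)$. Now put $z=(W/|\alpha|)^{1/d}y$ and $\omega=\alpha/|\alpha|$. Since $d\ge2$,
\[
q_W(z)/W\to G(y)=1-(1-\omega y^d/N)^N\;\;\text{as } W\to\infty,
\]
locally uniformly in $y$. If $\omega y^d=-2^d$, then $|y|=2$ and $|G(y)|\ge2^d\ge4$, which gives (a). If $|y|\le2j$, then $|G(y)-1|\ge2^{-N}$, which gives (b). For the points $z$ in (c), the expression $(p(z)-z/\lambda)/(NW)$ tends uniformly to $\infty$ with $W$, while $|1-z/(\lambda W)|\ge2^{-N-2}$. This gives (c). Finally, $q_W(\lambda W)=W$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{example}]
We can assume that $\varphi\ge3$. Let $(\lambda_j)_{j\ge2}$ be a sequence in $\T$ in which every member of some countable dense set containing $1$ occurs infinitely often. Let $p_1(z)=z^2$. For $j\ge2$, we obtain $p_j=q_{W_j}$ from Lemma~\ref{poly}, applied to $p_{j-1}$, $\lambda_j$ and $j$, and we write $N_j$ and $Y_j$ for the corresponding values of $N$ and $Y$.

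Properties (a)--(d) are strict inequalities on compact sets. So, once $W_j$ has been chosen, there exists $\epsilon_j\in(0,1)$ such that they hold for every entire function $q$ with $|q-p_j|\le\epsilon_j$ on $\{z:|z|\le jW_j\}$.

The degree of $p_j-p_{j-1}$ does not depend on $W_j$, and its coefficients tend to $0$ as $W_j\to\infty$. We can therefore take $W_j>j$ so large that (a)--(d) hold, that
\begin{equation}\label{growth}
|p_j(z)-p_{j-1}(z)|\le2^{-j}|z|^{\varphi(|z|)-1},\;\;\text{for }|z|\ge1,
\end{equation}
that
\[
|p_j(z)-p_{j-1}(z)|\le2^{-j}\epsilon_l,\;\;\text{for }|z|\le lW_l,\;2\le l<j,
\]
and, if $j\ge3$, that
\begin{equation}\label{sparse}
W_j>2M(2W_{j-1},p_{j-1})+2.
\end{equation}
Then $(p_j)$ converges locally uniformly to an entire function $f$, which satisfies (a)--(d) for the data of every stage $j$. By \eqref{growth}, we have $M(r,f)\le r^{\varphi(r)}$ for $r\ge2$.

By (c), (d) and the minimum principle, $f$ has a zero within $2^{-N_j-2}W_j$ of $\lambda_jW_j$. In particular, $f$ is transcendental. Let $v_j$ be the modulus of this zero, so that
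\[
m(v_j)=0\quad\text{and}\quad W_j/2\le v_j\le2W_j.
\]
For large $j$, define $u_j$ by $M(u_j)=v_j$. Then $u_j<Y_j$, by (a), and $u_{j+1}>v_j$, by \eqref{sparse}. We consider only values of $j$ so large that $M(r)>r$ for $r\ge u_j$. For each of these there exist $w_j\in[v_j,M(v_j))$ and $l_j\ge0$ such that $M^{l_j}(w_j)=u_{j+1}$. Let $(a_n)$ be the sequence
\[
\ldots,\;u_j,\;v_j,\;v_j,\;w_j,\;M(w_j),\;\ldots,\;M^{l_j}(w_j)=u_{j+1},\;v_{j+1},\;v_{j+1},\;\ldots.
\]
It is non-decreasing and tends to $\infty$. It is admissible, since at each step either $a_{n+1}=M(a_n)$, or $a_n=v_j$ and $a_{n+1}\le M(v_j)$.

The set
\[
\Lambda_0=\{\lambda\in\T:|\lambda-\lambda_j|<2^{-N_j-2}\text{ for infinitely many } j\}
\]
is a dense $G_\delta$ subset of $\T$ that contains $1$. Let $\lambda\in\Lambda_0$, and suppose that the points $z_n=(\lambda f)^n(z)$ satisfy \eqref{twosided}. Take a large $j\ge2C$ with $|\lambda-\lambda_j|<2^{-N_j-2}$, and take $n$ such that $a_n=u_j$ and $a_{n+1}=a_{n+2}=v_j$. Then $|z_n|\le jY_j$, so (b) gives $|z_{n+1}-\lambda W_j|>2^{-N_j-1}W_j$. Hence
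\[
|z_{n+1}-\lambda_jW_j|>2^{-N_j-2}W_j.
\]
Also $W_j/j\le|z_{n+1}|\le jW_j$. Now (c) gives $|z_{n+2}|>jW_j\ge Ca_{n+2}$, which contradicts \eqref{twosided}.
\end{proof}

\section{Proofs of Corollaries~\ref{rates} and~\ref{all-rates}}\label{cor-proofs}

\begin{proof}[Proof of Corollary~\ref{rates}]
Suppose first that $r_n=|f^n(z)|$ satisfies $r_n/a_n\to1$. Choose $\eps_n\to0$ such that, for large $n$, both $|\log(r_n/a_n)|$ and $|\log(r_{n+1}/a_{n+1})|$ are at most $\eps_n/2$. Then $m(r_n)\le r_{n+1}\le e^{\eps_n}a_{n+1}$. Since $\nu(t)\ge1$ for large $t$, we also have
\[
a_{n+1}\le e^{\eps_n/2}M(r_n)\le M(e^{\eps_n/2}r_n)\le M(e^{\eps_n}a_n).
\]
So \eqref{test} holds.

Conversely, suppose that \eqref{test} holds, and put $t_n=\log a_n$. Increasing $\eps_n$ preserves \eqref{test}. We can therefore assume that $\eps_n\to0$ so slowly that, for all large $n$, Theorem~\ref{cover} applies with $\tau=t_n$, $\eps=\eps_n$, $\kappa=\eps_n/10$ and $c=t_n+1$. By \eqref{test}, we have $\mu\le e^{t_{n+1}+1}$ and $t_{n+1}\le h(t_n+\eps_n)$. Hence $e^\xi\in\Phi(S(t_n,10\eps_n))$ for all $\xi\in S(t_{n+1},1)$ outside a set of diameter at most $1$. Such a set cannot contain a whole circle $\re\xi=t'$.

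Let $I_n=[t_n-10\eps_n,t_n+10\eps_n]$. We have shown that there exists $N$ such that, for each $n\ge N$ and each $t'\in I_{n+1}$, there exists $t\in I_n$ with $m(e^t)\le e^{t'}\le M(e^t)$. Since $m$ and $M$ are continuous, a compactness argument gives an admissible sequence $(a'_n)_{n\ge N}$ with $\log a'_n\in I_n$. If $N$ is large, then the radial shadowing property provides a point $z'$ such that $|f^{n-N}(z')|/a_n\to1$.

The sets $f^l(\C)$ decrease with $l$, and each omits at most one point, by Picard's theorem. So their intersection omits at most one point. Since the orbit of $z'$ is infinite, there exist $l\ge0$ and $z\in\C$ such that $f^{N+l}(z)=f^l(z')$. Then $|f^n(z)|/a_n\to1$, as required.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{all-rates}]
Suppose that (b) holds. Applying \eqref{minmod} with $d=e^{\eps/2}$ and $r=d|z_0|$, we see that $f$ has no isolated pits. Also, every sequence in (a) satisfies \eqref{test} if $\eps_n\to0$ slowly enough. So (a) follows from Theorem~\ref{no-pits} and Corollary~\ref{rates}.

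Suppose that (b) fails. Then there exist $d>1$ and an increasing sequence $u_j\to\infty$ such that $|f(z)|>1$ for $u_j/d^2<|z|<d^2u_j$. By Harnack's inequality applied to $\log|f|$,
\[
b_j=\min\{|f(z)|:u_j/d\le|z|\le du_j\}\to\infty\;\;\text{as } j\to\infty.
\]
Put $v_j=\min\{u_j,\sqrt{b_j}\}$. Discarding finitely many $j$, we can assume that $M(r)>r$ for $r\ge\min_jv_j$. Define $(a_n)$ by starting at $u_1$ and, for each $j$ in turn, passing from $u_j$ to $v_j$ and then applying the map $a\mapsto\min\{M(a),u_{j+1}\}$ until $u_{j+1}$ is reached. Then $a_n\to\infty$ and $a_{n+1}\le M(a_n)$. If $|f^n(z)|/a_n\to1$, then at the step from $a_n=u_j$ to $a_{n+1}=v_j$, for large $j$, we have $|f^{n+1}(z)|\ge b_j\ge a_{n+1}^2$. This is impossible, so (a) fails.
\end{proof}

\end{document}
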